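\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}[definition]{Assumptions}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Well-Posedness at Critical Regularity for\\ Scaled Mean Curvature Flow Coupled to Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
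\maketitle

\begin{abstract}
We study a hypersurface moving by mean curvature with a mobility that depends on a concentration, which in turn diffuses on the hypersurface. In every dimension, each closed $C^1$-immersed hypersurface with a bounded measurable concentration generates a unique maximal solution. This solution can end in finite time only by blow-up of the curvature. Lipschitz hypersurfaces are admissible if either their slope or the concentration is small, and solutions depend Lipschitz continuously on the data in the scaling-critical norm. These hypotheses are sharp: for a suitable energy density, a convex corner of any angle with a large constant concentration admits no solution, and neither do certain concentrations in $L^q$, for any $q<\infty$. The non-existence results hold for curves and, among rotationally symmetric solutions, in higher dimensions.
\end{abstract}

\section{Introduction}

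We establish well-posedness, for initial data of scaling-critical regularity, of the system
\begin{subequations}\label{sys}
\begin{align}
V&=g(c)H,\qquad g(c):=G(c)-G'(c)c,\\
\partial^\square c&=\Delta_\Gamma G'(c)+cHV.
\end{align}
\end{subequations}
The unknowns are a closed immersed hypersurface $\Gamma(t)$ in $\R^{d+1}$, $d\ge1$, and a concentration $c(t)$ on it. We write $V$ for the normal velocity, $H=-\Div_\Gamma\nu$ for the mean curvature, $A$ for the second fundamental form and $\partial^\square$ for the normal time derivative. Throughout, the energy density satisfies
\begin{equation}\label{G}
G\in C^3(\R),\qquad G''>0,\qquad g>0 .
\end{equation}
We set $\varphi:=G'$ and note that $g'(c)=-cG''(c)$, so that $g\le g(0)$. Solutions conserve the mass $\int_\Gamma c$ and do not increase the energy $\mathrm E=\int_\Gamma G(c)$, see \cite{ABG}. The system is invariant under dilating space by $\lambda$ and time by $\lambda^2$ while keeping the values of $c$. The critical quantities are therefore the slope of the hypersurface and the supremum of $|c|$.

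The closest earlier result is due to Abels, B\"urger and Garcke \cite[Theorem 3.28]{ABG}. They assume $G\in C^7$ and prove short time existence for height functions and concentrations in a little H\"older space of order greater than two. Two of their solutions are shown to agree on some initial time interval, and uniqueness on the whole interval is left open. Qualitative properties of these solutions are studied in \cite{ABG2} and finite element approximations in \cite{EGK}. We prove the following.
\begin{enumerate}
\item[(a)] Every $C^1$-immersion and every $c_0\in L^\infty$ generate a unique maximal solution. For $C^2$-immersions its lifespan is bounded below in terms of $\max|A|$ and $\|c_0\|_\infty$ alone. If the lifespan is finite, then $\int\max|A|^2\,dt$ diverges at the final time (Theorem \ref{main}).
\item[(b)] The problem is well-posed in $W^{1,\infty}\times L^\infty$, with Lipschitz dependence on the data, if the slope is small in terms of $\|c_0\|_\infty$ or $\|c_0\|_\infty$ is small in terms of the slope (Theorem \ref{lip}).
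\item[(c)] The natural extension of (a) to all Lipschitz hypersurfaces is false, and so is its extension to $c_0\in L^q$ for any $q<\infty$. For $G(c)=1+\log(2\cosh c)$, an arbitrarily flat corner carrying a sufficiently large constant concentration already rules out a solution (Theorems \ref{corner} and \ref{unbounded}).
\end{enumerate}
For $d\ge2$, the results in (c) exclude rotationally symmetric solutions for rotationally symmetric data, so that existence or uniqueness must fail.

For $c\equiv0$ the system is the mean curvature flow. There, Ecker and Huisken \cite{EH} constructed solutions from arbitrary Lipschitz data, and the curvature criterion goes back to Huisken \cite{H}. Thus the obstruction in (c) is caused by the coupling. Critical spaces for geometric flows were treated by Koch and Lamm \cite{KL} for small data, and by Chen, Hu and Nguyen \cite{CHN} for data close to smooth functions in the critical norm. Seis and Winkler \cite{SW} treat bounded data for cross-diffusion systems with dominant linear diffusion. In our setting $c_0$ may have large oscillations at all scales, and it enters the leading coefficients of both equations. These coefficients cannot be frozen. Moreover, the expected bound $H^2\le C/t$ for the reaction rate is not integrable in time.

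Our proof uses two features of the system. First, it decouples when the slope vanishes and also when the concentration vanishes. Near these two regimes, blow-up arguments give curvature estimates (Section \ref{secint}) and a priori bounds (Section \ref{secapr}). Second, the equation for the mass density is a conservation law with flux of size $t^{-1/2}$. A duality argument then gives stability in $L^\infty$ (Section \ref{secstab}). The existence theorems are assembled in Section \ref{secex}, and Section \ref{secnon} contains the counterexamples.

\section{Preliminaries}

\subsection{Function Spaces and Standard Estimates}

A function is of class $C^{2,1}$ if it is continuous together with its time derivative and its first two spatial derivatives. The spaces $C^{2+\alpha,1+\alpha/2}$ and $W^{2,1}_q$ are the usual parabolic H\"older and Sobolev spaces, and $Q_R:=B_R\times(-R^2,0]$.

We use the following results from \cite{Li} and, for (S3), from \cite{Kr}. Let $a$ be symmetric, bounded and uniformly elliptic, let $b$ be bounded, and let $w\in W^{2,1}_{d+3}(Q_1)$ solve $w_t=a:D^2w+b\cdot Dw+f$. The constants depend only on $d$ and on the stated bounds for the coefficients.
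\begin{enumerate}
\item[(S1)] (Krylov--Safonov) For some $\alpha\in(0,1)$, $\|w\|_{C^{\alpha,\alpha/2}(Q_{1/2})}\le C(\|w\|_\infty+\|f\|_\infty)$. If $f=0$ and $w\ge0$, the parabolic Harnack inequality holds.
\item[(S2)] (Schauder) If $a,b,f\in C^{\alpha,\alpha/2}$, then $\|w\|_{C^{2+\alpha,1+\alpha/2}(Q_{1/2})}\le C(\|w\|_\infty+\|f\|_{C^{\alpha,\alpha/2}})$.
\item[(S3)] If $a$ is Lipschitz in space, then $\|Dw\|_{L^\infty(Q_{1/2})}+\|w\|_{W^{2,1}_{d+3}(Q_{1/2})}\le C(\|w\|_\infty+\|f\|_\infty)$.
\item[(S4)] Weak solutions of $z_t=\Div(aDz+bz+Y)$ satisfy $\sup_{Q_{1/2}}|z|\le C(\|z\|_{L^1(Q_1)}+\|Y\|_{L^{d+3}(Q_1)})$.
\end{enumerate}

\subsection{Geometric Setting}

The parameter manifold $M$ is a smooth, closed, connected hypersurface in $\R^{d+1}$.

\begin{definition}[Solution]\label{defsol}
Let $F(t):M\to\R^{d+1}$ be immersions, continuous in $t$ with values in $C^1$, and let $c(t):M\to\R$. The pair $(F,c)$ is a classical solution if, locally in space and time, it is a graph over a hyperplane whose height and concentration are of class $C^{2,1}$ and satisfy \eqref{sys}.

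It is a solution on $[0,T)$ with initial value $(F(0),c(0))$ if it is classical on $(0,T)$, $F\in C([0,T);C^1)$, $c\in C([0,T);L^1)$, and $c$ is bounded on $M\times[0,T']$ for each $T'<T$. We identify solutions that differ by $C^1$-diffeomorphisms $\psi_t$ of $M$ which depend continuously on $t$ and satisfy $\psi_0=\mathrm{id}$.
\end{definition}

We measure heights along a transversal field, which need not be normal.

\begin{definition}[Frame]
A frame of width $r>0$ is a pair of smooth maps $\bar\theta,N:M\to\R^{d+1}$ with $|N|=1$ such that $P\,d\bar\theta$ is injective and $r|dN(v)|\le|P\,d\bar\theta(v)|$ for all $v\in TM$. Here $P$ is the orthogonal projection onto $N^\perp$.
\end{definition}

Set $h_s(v,v):=|P\,d\bar\theta(v)+s\,dN(v)|^2$ and $h:=h_0$, so that $\frac14h\le h_s\le\frac94h$ for $|s|\le r/2$. On $M$, norms and the symbols $\nabla$, $\Div$ refer to $h$. For Lipschitz $\rho$ with $|\rho|\le r/2$ we define
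\[
\theta_\rho:=\bar\theta+\rho N,\qquad \xi:=N\cdot d\bar\theta+d\rho,\qquad \slope(\rho):=\operatorname*{ess\,sup}_M|\xi|_{h_\rho}.
\]
The \emph{slope} $|\xi|_{h_\rho}$ is the tangent of the angle between $N$ and the normal $\nu$ of $\theta_\rho$. The induced metric and the area element are
\[
\gamma=h_\rho+\xi\otimes\xi,\qquad J=({\det}_h h_\rho)^{1/2}\big(1+|\xi|_{h_\rho}^2\big)^{1/2}.
\]

\begin{lemma}[Existence of Frames]\label{frames}
Let $F_0$ be a $C^1$-immersion and $\varepsilon>0$. There is a frame such that every $F$ in a $C^1$-neighborhood of $F_0$ has the form $F=\theta_\rho\circ\psi$, where $\psi$ is a $C^1$-diffeomorphism, $|\rho|\le r/4$ and $\slope(\rho)\le\varepsilon$. The pair $(\rho,\psi)$ depends continuously on $F$ in $C^1$. If $F_0\in C^2$, one can take $r=1/(2\max|A|)$.
\end{lemma}

\begin{proof}
Take a smooth unit field $N$ close to the normal of $F_0$ in $C^0$, and in $C^1$ if $F_0\in C^2$. Then $r|dN(v)|<|P\,dF_0(v)|$ for $v\neq0$ and some $r>0$. In the $C^2$ case the stated $r$ works. The inequality persists if $F_0$ is replaced by a smooth $\bar\theta$ sufficiently close in $C^1$.

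For $\bar\theta=F=F_0$, the equation $\bar\theta(p')+sN(p')=F(p)$ has the non-degenerate solution $(p',s)=(p,0)$. For nearby $\bar\theta$ and $F$, the implicit function theorem gives a solution $(\psi(p),s(p))$ that is $C^1$-close to $(\mathrm{id},0)$. Put $\rho:=s\circ\psi^{-1}$.
\end{proof}

The next lemma is a version of the local graph representation used by Langer \cite{La}.

\begin{lemma}[Local Graphs]\label{graphs}
Let $\rho(t)$ be continuous in $t$ with values in $C^1(M)$, with $|\rho|\le r/2$ and $\slope(\rho)\le\Lambda$. Fix $p\in M$ and Cartesian coordinates with origin $\bar\theta(p)$ and last axis $N(p)$. There is $C=C(\Lambda)$ such that $\theta_{\rho(t)}$ maps a neighborhood of $p$ onto the graph of a function $f(\cdot,t)$ over $B_{r/C}$, and
\[
|Df(x,t)|\le\slope(\rho(t))+C|x|/r .
\]
Moreover $f(0,t)=\rho(p,t)$, and $|Df(0,t)|$ is the slope at $p$.
\end{lemma}

\begin{proof}
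Since $|d\theta_\rho(v)|\ge\frac r2|dN(v)|$, the field $N$ is $(2/r)$-Lipschitz for the metric $\gamma$. At $\gamma$-distance $\ell$ from $p$, the angle between $\nu$ and $N(p)$ is thus at most $\arctan\Lambda+2\ell/r$. While $\ell/r$ is small, the projection onto $N(p)^\perp$ is a local diffeomorphism whose inverse has differential bounded by $C(\Lambda)$. Lifting the radial segments of $B_{r/C}$ gives the graph, and the bound on the angle gives the estimate.
\end{proof}

\subsubsection*{The Equations on a Fixed Domain}

Differentiating $\theta_\rho$ twice gives $A=(\nu\cdot N)(\nabla^2\rho+\bar A)$, where $\bar A$ is a smooth function of $(p,\rho,\xi)$. The velocity $\rho_tN$ has normal part $\rho_t\,\nu\cdot N$ and tangential part $\rho_t\gamma^{-1}\xi$, so $J_t=\Div(J\rho_t\gamma^{-1}\xi)-JHV$. If $u$ denotes the concentration in the parameterization $\theta_\rho$, then \eqref{sys} becomes
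\begin{subequations}\label{fix}
\begin{align}
\rho_t&=g(u)\,\gamma^{-1}:(\nabla^2\rho+\bar A),\label{fix1}\\
(Ju)_t&=\Div\big(J\gamma^{-1}(\nabla\varphi(u)+u\rho_t\xi)\big).\label{fix2}
\end{align}
\end{subequations}
Identities containing $J_t$ are understood in distributions.

For a Euclidean graph $f$ we have $J=W:=\sqrt{1+|Df|^2}$ and $\gamma^{ij}=\delta_{ij}-f_if_j/W^2$. With $v:=\varphi(u)$, the system can then be written as
\begin{subequations}\label{euc}
\begin{align}
f_t&=g(u)\gamma^{ij}f_{ij},\label{euc1}\\
v_t&=G''(u)\gamma^{ij}v_{ij}+\big(g(u)-G''(u)\big)\frac HW\,Df\cdot Dv+G''(u)g(u)uH^2.\label{euc2}
\end{align}
\end{subequations}
Finally, if $\Psi$ is convex and $\Theta'=\Psi'\varphi'$, the chain rule gives
\begin{equation}\label{entropy}
\partial^\square\Psi(c)-\Psi(c)HV\le\Delta_\Gamma\Theta(c)+\big(c\Psi'(c)-\Psi(c)\big)g(c)H^2 .
\end{equation}
We apply this in integrated form to piecewise linear $\Psi$, which is justified by approximation.

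\section{Short-Time Existence and Uniqueness}

We treat small slopes and small concentrations together.

\begin{ass}\label{ass}
Let $G$ satisfy \eqref{G}, and fix $L,K\ge0$ with $LK=0$. Unless stated otherwise, constants in this section depend only on $d,G,L,K$.

Given a frame and $\eta\in(0,1]$, let $\cS_\eta(T)$ be the set of solutions $(\rho,u)\in C^{2,1}(M\times(0,T])$ of \eqref{fix} with
\[
|\rho|\le r/2,\qquad\slope(\rho)\le L+\eta,\qquad|u|\le K+\eta .
\]
Such a solution has initial value $(\rho_0,u_0)$ if $(\rho,u)(t)\to(\rho_0,u_0)$ in $W^{1,1}\times L^1$ as $t\to0$. In that case $\rho(t)\to\rho_0$ uniformly as well.
\end{ass}

We will also need the mollifications $G_j=G*\chi_j$, with even kernels $\chi_j\ge0$. They satisfy \eqref{G}, since
\[
G_j(c)-cG_j'(c)=(g*\chi_j)(c)-\int yG'(c-y)\chi_j(y)\,dy\ge(g*\chi_j)(c)
\]
by the monotonicity of $G'$. The family $\{G\}\cup\{G_j\}_j$ is compact in $C^3_{\rm loc}$. The results of Sections \ref{secint} and \ref{secapr} hold uniformly over this family: in each argument by contradiction, we pass to a subsequence along which the energy densities converge.

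\subsection{Interior Estimates}\label{secint}

\begin{lemma}\label{holder}
Let $(f,u)$ be a $C^{2,1}$-solution of \eqref{euc} on $Q_1$ with $|Df|,|D^2f|,|u|\le\Lambda$. Then $f-f(0,0)$ and $\varphi(u)$ are bounded in $C^{2+\alpha,1+\alpha/2}(Q_{1/2})$, with $\alpha\in(0,1)$ and the bound depending only on $d,G,\Lambda$. If $G$ is smooth, all higher derivatives are bounded in the interior, with bounds that also depend on the higher derivatives of $G$.
\end{lemma}

\begin{proof}
Equation \eqref{euc2} is uniformly parabolic with bounded drift and source. By (S1), $v$ and hence $u$ are H\"older continuous. Since $f_t$ and $D^2f$ are bounded, $Df$ is H\"older continuous too. Apply (S2) first to \eqref{euc1} and then to \eqref{euc2}. For smooth $G$, differentiate the equations and repeat these two steps.
\end{proof}

In particular, sequences of such solutions with $f(0,0)$ bounded subconverge in $C^{2,1}_{\rm loc}$ to solutions. We now remove the assumption on $D^2f$ by a point selection argument, as in \cite{Wh}.

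\begin{lemma}\label{epsreg}
There are $\eta_0\in(0,\frac12]$ and $\alpha,C>0$ with the following property. If $\eta\le2\eta_0$ and $(f,u)\in C^{2,1}(\overline{Q_R})$ solves \eqref{euc} with $|Df|\le L+\eta$ and $|u|\le K+\eta$, then at $(0,0)$
\[
R|D^2f|+R|Du|\le C,\qquad (K+\eta)R|D^2f|\le C\eta^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
By scaling, let $R=1$. Suppose that there are solutions with $\eta_j\to0$ and $|D^2f_j(0,0)|\to\infty$. Choose a maximum point of
\[
\big(1-\max\{|x|,|t|^{1/2}\}\big)\,|D^2f_j(x,t)|
\]
and dilate about it by the value of $|D^2f_j|$ there. This gives solutions on $Q_{R_j}$, $R_j\to\infty$, with $|D^2f_j|\le2$ and $|D^2f_j(0,0)|=1$. By Lemma \ref{holder} we obtain a limit on $\R^d\times(-\infty,0]$ with
\[
|Df|\le L,\qquad|u|\le K,\qquad|D^2f(0,0)|=1.
\]
If $L=0$, this is absurd. If $K=0$, then $f$ is a graphical mean curvature flow with constant mobility. The interior estimate of \cite{EH} on $Q_R$ states that $|D^2f(0,0)|\le C/R$, and $R\to\infty$ gives a contradiction.

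Thus $|D^2f(0,0)|\le C$ for small $\eta$. Applied on smaller cylinders, this bounds $D^2f$ on $Q_{1/2}$. Lemma \ref{holder} then bounds $Du$ and the H\"older norm of $D^2f$ on $Q_{1/4}$. The last estimate is now immediate if $K=0$. If $L=0$, interpolation with $|Df|\le\eta$ gives $|D^2f(0,0)|\le C\eta^{\alpha/(1+\alpha)}$.
\end{proof}

\begin{corollary}\label{curv}
There is $\tau>0$ such that every $(\rho,u)\in\cS_\eta(T)$ with $\eta\le\eta_0$ satisfies
\[
|A|+|\nabla_\Gamma c|+|\rho_t|\le\frac C{\sqrt t},\qquad (K+\eta)|A|\le\frac C{\sqrt t}\Big(\eta+\frac{\sqrt t}r\Big)^{\alpha/2}
\]
for $0<t\le\min\{T,\tau r^2\}$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{epsreg} to the graphs of Lemma \ref{graphs}, with $R=\sqrt t/2$ and with $\eta+C\sqrt t/r$ in place of $\eta$.
\end{proof}

\subsection{A Priori Bounds for Slope and Concentration}\label{secapr}

\begin{proposition}\label{apriori}
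For each $\eta\in(0,\eta_0]$ there is $0<\delta\le\min\{\tau,\eta/3\}$, independent of the frame, with the following property. Let $T\le\delta r^2$, and let $(\rho,u)\in\cS_\eta(T)$ be of class $C^{2,1}$ up to $t=0$ with
\[
|\rho(0)|\le r/3,\qquad\slope(\rho(0))\le L+2\delta,\qquad|u(0)|\le K+2\delta .
\]
Then $|\rho(T)|\le2r/5$, $\slope(\rho(T))<L+\eta$ and $|u(T)|<K+\eta$.
\end{proposition}

\begin{proof}
The first bound follows from $|\rho_t|\le C/\sqrt t$. Suppose that the others fail along a sequence $\delta_j\to0$. After a dilation we have $T_j=1$ and $r_j\to\infty$, and at some $(p_j,1)$ the slope equals $L+\eta$ or $|u_j|=K+\eta$.

Let $(f_j,u_j)$ be the local graphs at $p_j$, translated so that $f_j(0,0)=0$. They satisfy $|D^2f_j|+|\partial_tf_j|\le C/\sqrt t$. Along a subsequence, $f_j\to f$ locally uniformly on $\R^d\times[0,1]$, and $(f_j,u_j)\to(f,u)$ in $C^{2,1}_{\rm loc}(\R^d\times(0,1])$. The limit solves \eqref{euc}, $Df$ and $u$ are bounded, $f(\cdot,0)$ is $L$-Lipschitz, and
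\begin{equation}\label{bad}
|Df(0,1)|=L+\eta\qquad\text{or}\qquad|u(0,1)|=K+\eta .
\end{equation}
Below we use the maximum principle for bounded solutions of $w_t=a:D^2w+b\cdot Dw$ on $\R^d\times(0,1]$ that are continuous up to $t=0$, where $0\le a\le C$ and $|b|\le C/\sqrt t$. It follows from the barriers $\varepsilon(\sqrt{1+|x|^2}+C'\sqrt t)$.

\emph{Step 1: If $L=0$, then $f\equiv0$.} In this case $f$ is bounded and vanishes initially, so the maximum principle applies to \eqref{euc1}.

\emph{Step 2: In both cases $|u|\le K$.} Let $\Psi(u)=(|u|-K)_+$ and $\Theta(0)=0$. Then $u\Psi'-\Psi\le K$, and $0\le\Theta\le C\Psi$ on the relevant range. Test \eqref{entropy} with $0\le\chi\in C_c^\infty(\R^d)$ and move both derivatives off $\Theta$. With the bounds on $D^2f_j$ and $\partial_tf_j$, we obtain
\begin{equation}\label{test}
\Big[\int\chi W_j\Psi(u_j)\,dx\Big]_0^t\le\int_0^t\frac C{\sqrt s}\int\big(|D\chi|+|D^2\chi|\big)\Psi(u_j)\,dx\,ds+KI_j,
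\end{equation}
where, by the evolution equation of the area element,
\[
I_j:=\int_0^t\!\!\int\chi W_jg(u_j)H_j^2\,dx\,ds=-\Big[\int\chi W_j\,dx\Big]_0^t-\int_0^t\!\!\int\frac{\partial_tf_j}{W_j}\,Df_j\cdot D\chi\,dx\,ds .
\]
If $K\ne0$, then $L=0$. By Step 1 and the assumption on the initial slope, $Df_j\to0$ locally uniformly at each time, including $t=0$. Hence $I_j\to0$ by dominated convergence.

So $KI_j\to0$ in both cases, and the initial term in \eqref{test} tends to zero as well. Pass to the limit and then approximate $\chi=\exp(-\sqrt{1+|x|^2})$. The bounded function $I(t):=\int\chi\Psi(u(t))\,dx$ satisfies $I(t)\le C\int_0^ts^{-1/2}I(s)\,ds$, so it vanishes by Gronwall's inequality.

\emph{Step 3: If $K=0$, then $|Df|\le L$.} By Step 2, $u\equiv0$. For $y\in\R^d$, the bounded function $f(\cdot+y,\cdot)-f$ therefore solves a linear equation of the above type. Its modulus remains at most $L|y|$.

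The three steps contradict \eqref{bad}.
\end{proof}

\subsection{Dependence on the Initial Data}\label{secstab}

\begin{proposition}\label{stab}
There is $\eta_1\in(0,\eta_0]$, independent of the frame, such that any $(\rho_i,u_i)\in\cS_{\eta_1}(T)$, $i=1,2$, with initial values $(\rho_{0,i},u_{0,i})$ satisfy
\begin{equation}\label{lipdep}
\sup_{0<t\le T}\|(\rho_1-\rho_2,u_1-u_2)(t)\|_{W^{1,\infty}\times L^\infty}\le C'\|(\rho_{0,1}-\rho_{0,2},u_{0,1}-u_{0,2})\|_{W^{1,\infty}\times L^\infty}.
\end{equation}
Here $C'$ also depends on the frame and on $T$. If $\rho_{0,1}\in C^1$, then $\rho_1\in C([0,T];C^1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Flattening the frame.} Dilate by a large factor $\lambda$. This replaces $r$ by $\lambda r$ and $h_s$ by $\lambda^2h_{s/\lambda}$. Regard $\gamma^{\pm1}$, $J^{\pm1}$ and $\bar A$ as functions of $(p,s,\xi)$ on the set $|s|\le r/2$, $|\xi|_h\le2(L+1)$.

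The functions $\gamma^{\pm1}$, $J^{\pm1}$ and their $\xi$-derivatives up to order two are bounded in terms of $d$ and $L$. Their derivatives up to order two that involve $p$ or $s$ tend to zero uniformly as $\lambda\to\infty$. So do $\bar A$, its first derivatives, and $\nabla(N\cdot d\bar\theta)$. For large $\lambda$, the manifold $(M,h)$ is as required in Appendix \ref{app}, and Corollary \ref{curv} gives
\[
|\nabla^2\rho_i|+|\nabla\xi_i|+|\partial_t\rho_i|+|\nabla u_i|\le C/\sqrt t\qquad(t\le1)
\]
with $C$ independent of the frame. By finite iteration it suffices to prove \eqref{lipdep} for $T\le1$ in the dilated frame. Let $\mathcal D<\infty$ be its left-hand side and $\mathcal D_0$ the norm on its right-hand side.

\emph{Step 2: The height functions.} By \eqref{fix1} and the mean value theorem, $w:=\rho_1-\rho_2$ solves
\[
w_t=g(u_1)\gamma_1^{-1}:\nabla^2w+b\cdot\nabla w+f,\qquad f=b_0w+\big(g(u_1)-g(u_2)\big)\frac{H_2}{\nu_2\cdot N}.
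\]
Here $|b|\le C/\sqrt t$, and $\sqrt t\,|b_0|=o(1)$ as $\lambda\to\infty$. As $g'(u)=-uG''(u)$, we have $|g(u_1)-g(u_2)|\le C(K+\eta_1)\mathcal D$. The second estimate of Corollary \ref{curv} thus gives $|f|\le\varepsilon\mathcal D/\sqrt t$ with $\varepsilon=C\eta_1^{\alpha/2}+o(1)$. With the norm $\|\cdot\|_*$ from \eqref{star}, Lemma \ref{nondiv} yields
\begin{equation}\label{west}
\sup_t\|w(t)\|_{W^{1,\infty}}+\|\nabla^2w\|_*+\|w_t\|_*\le C(\mathcal D_0+\varepsilon\mathcal D).
\end{equation}

\emph{Step 3: The concentrations.} Put $z:=J_1u_1-J_2u_2$ and $\beta:=\int_0^1G''(u_2+s(u_1-u_2))\,ds$. Then
\[
u_1-u_2=\frac{z-(J_1-J_2)u_2}{J_1},\qquad\varphi(u_1)-\varphi(u_2)=\beta(u_1-u_2).
\]
Write $X_i:=\partial_t\rho_i\,\gamma_i^{-1}\xi_i$. By \eqref{fix2}, $z_t=\Div(a\nabla z+bz+Y)$, where now
\begin{align*}
a&=\beta\gamma_1^{-1},\qquad b=J_1\gamma_1^{-1}\nabla(\beta/J_1)+X_1,\\
Y&=-J_1\gamma_1^{-1}\nabla\frac{\beta u_2(J_1-J_2)}{J_1}+(J_1\gamma_1^{-1}-J_2\gamma_2^{-1})\nabla\varphi(u_2)+J_2u_2(X_1-X_2).
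\end{align*}
Since $G\in C^3$, we have $|\nabla a|+|b|\le C/\sqrt t$ and
\[
|Y|\le C\big(|\nabla^2w|+|w_t|\big)+Ct^{-1/2}\big(|w|+|\nabla w|\big).
\]
Lemma \ref{div} and \eqref{west} give $\|z\|_\infty\le C(\mathcal D_0+\varepsilon\mathcal D)$, and hence $\mathcal D\le C(\mathcal D_0+\varepsilon\mathcal D)$. This $C$ is independent of $\eta_1$ and of the frame. Choosing first $\eta_1$ and then $\lambda$, we achieve $C\varepsilon\le\frac12$, which proves \eqref{lipdep}.

\emph{Step 4: Continuity in $C^1$.} For a smooth function $\tilde\rho$ on $M$, the difference $w=\rho_1-\tilde\rho$ solves $w_t=g(u_1)\gamma_1^{-1}:\nabla^2w+f$ with $|f|\le C(\tilde\rho)$. Lemma \ref{nondiv} on $(0,t]$ gives
\[
\|\rho_1(t)-\tilde\rho\|_{C^1}\le C\|\rho_{0,1}-\tilde\rho\|_{C^1}+C(\tilde\rho)\sqrt t .
\]
Let $t\to0$ and then $\tilde\rho\to\rho_{0,1}$.
\end{proof}

\subsection{The Well-Posedness Theorems}\label{secex}

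\begin{theorem}[Lipschitz Initial Data]\label{lip}
Let $G$ satisfy \eqref{G} and let $L,K\ge0$ with $LK=0$. For every sufficiently small $\eta>0$ there is $\delta=\delta(d,G,L,K,\eta)>0$ such that the following holds in every frame of width $r$. If $(\rho_0,u_0)\in W^{1,\infty}(M)\times L^\infty(M)$ and
\[
|\rho_0|\le r/4,\qquad\slope(\rho_0)\le L+\delta,\qquad|u_0|\le K+\delta,
\]
then there is exactly one solution in $\cS_\eta(\delta r^2)$ with this initial value. It satisfies
\[
|A|+|\nabla_\Gamma c|\le C(d,G,L,K)/\sqrt t,
\]
and it depends on the data as in \eqref{lipdep}. If $\rho_0\in C^1$, then $\rho\in C([0,\delta r^2];C^1)$. If $G$ is smooth, then so is the solution for $t>0$.
\end{theorem}

\begin{proof}
Let $\eta\le\eta_1$ and take $\delta$ from Proposition \ref{apriori}. By the preceding results, only existence remains to be shown.

\emph{Step 1: Smooth approximations.} Mollification in charts and a partition of unity give smooth $(\rho_{0,j},u_{0,j})\to(\rho_0,u_0)$ in $W^{1,1}\times L^1$. The slope constraint is convex in $d\rho$ and continuous in $(p,\rho)$. For large $j$ these data therefore satisfy the initial conditions of Proposition \ref{apriori}.

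By \cite[Theorem 3.28]{ABG}, a smooth immersion with a smooth concentration and a smooth energy density satisfying \eqref{G} generates a solution for a short time, of class $C^{2,1}$ up to $t=0$. Apply this with $G_j$ and write the solution in our frame. Extend it to a non-extendable $C^{2,1}$-solution with $|\rho_j|<r/2$ on $[0,T_j)$.

By Proposition \ref{apriori} and continuity, this solution lies in $\cS_\eta(T)$, with $|\rho_j|\le2r/5$, whenever $T<T_j$ and $T\le\delta r^2$. If $T_j\le\delta r^2$, then Corollary \ref{curv} and Lemma \ref{holder} show that it converges smoothly as $t\to T_j$. It could then be extended by \cite{ABG}. Hence $T_j>\delta r^2$.

\emph{Step 2: The limit.} A subsequence converges in $C^{2,1}_{\rm loc}$ for $t>0$ to some $(\rho,u)\in\cS_\eta(\delta r^2)$. The velocities $\partial_t\rho_j$ and the fluxes in \eqref{fix2} are bounded by $C/\sqrt t$, uniformly in $j$. As $t\to0$, therefore, $\rho(t)\to\rho_0$ uniformly and
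\[
(\xi,Ju)(t)\rightharpoonup(\xi_0,J_0u_0)\quad\text{weakly in }L^2 .
\]
The inequality $\mathrm E(t)\le\mathrm E(0)$ also passes to the limit, where $\mathrm E(0)$ is the energy of $(\rho_0,u_0)$.

\emph{Step 3: The initial value.} We obtain strong convergence from strict convexity, as in \cite{Vi}. As a function of $\xi$ and $z=Ju$, the energy density $JG(z/J)$ has the Hessian
\[
g(u)\,D^2_\xi J+\frac{G''(u)}J\,(dz-u\,d_\xi J)\otimes(dz-u\,d_\xi J).
\]
By \eqref{G}, it is uniformly positive definite on bounded sets. Replacing $h_{\rho(t)}$ by $h_{\rho_0}$ changes the energy by $o(1)$. In the Taylor expansion at $(\xi_0,J_0u_0)$, the linear term tends to zero by weak convergence. Thus
\[
\|(\xi,Ju)(t)-(\xi_0,J_0u_0)\|_{L^2}^2\le C\big(\mathrm E(t)-\mathrm E(0)\big)+o(1)\le o(1),
\]
and the initial value is attained.
\end{proof}

\begin{theorem}[Maximal Solutions]\label{main}
Let $G\in C^3(\R)$ with $G''>0$ and $g>0$. Let $F_0:M\to\R^{d+1}$ be a $C^1$-immersion and let $c_0\in L^\infty(M)$ with $|c_0|\le K$. Then \eqref{sys} has a solution on a maximal interval $[0,T_{\max})$ with initial value $(F_0,c_0)$, and the following hold.
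\begin{enumerate}
\item[(i)] Every solution in the sense of Definition \ref{defsol} with this initial value is a restriction of the maximal one.
\item[(ii)] $T_{\max}$ has a positive lower bound that is uniform for $|c_0|\le K$ and for initial immersions in a $C^1$-neighborhood of $F_0$. If $F_0\in C^2$, then
\[
T_{\max}\ge\frac{\delta(d,G,K)}{\max|A(0)|^2}\qquad\text{with }\delta(d,G,K)>0.
\]
\item[(iii)] If $T_{\max}<\infty$, then $\int_{T_{\max}/2}^{T_{\max}}\max_M|A(t)|^2\,dt=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Local existence and the bounds in (ii) follow from Lemma \ref{frames} and Theorem \ref{lip} with $L=0$.

For (i), let $(F,c)$ and $(\tilde F,\tilde c)$ be two solutions on a common compact time interval, and enlarge $K$ so that it bounds both concentrations. Suppose that they agree up to a time $t_1\ge0$, and reparameterize so that $F(t_1)=\tilde F(t_1)$. By Lemma \ref{frames}, for a short time after $t_1$ both are represented in one frame by elements of $\cS_{\eta_1}$ with the same initial value. By Proposition \ref{stab} they agree beyond $t_1$.

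Suppose next that $\tilde F(t)=F(t)\circ\psi_t$ and $\tilde c(t)=c(t)\circ\psi_t$ for $t<t_1$. The maps $\psi_t$ are determined by continuity, because immersions are locally injective. As $t\to t_1$, we have $F(t_1)\circ\psi_t\to\tilde F(t_1)$ uniformly. The components of the preimages of small balls under $F(t_1)$ have uniformly small diameter, so $\psi_t$ converges uniformly. Locally $\psi_t=F(t)^{-1}\circ\tilde F(t)$, so the convergence holds in $C^1$. The same applies to $\psi_t^{-1}$. Hence the solutions agree at $t_1$ as well. This proves uniqueness, and with it the existence of the maximal solution.

If the integral in (iii) is finite, the maximum principle and $0\le HV\le d\,g(0)|A|^2$ show that $c$ is bounded up to $T_{\max}$. Then (ii), applied at time $t>0$, gives $\max|A(t)|^2\ge\delta/(T_{\max}-t)$ with a fixed $\delta>0$. This is not integrable, a contradiction.
\end{proof}

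\begin{remark}
The solutions of \cite[Theorem 3.28]{ABG} are solutions in the sense of Definition \ref{defsol}. They are therefore unique on their whole interval of existence, which settles the question raised after that theorem.
\end{remark}

\section{Non-Existence for Rougher Data}\label{secnon}

In this section we assume, in addition to \eqref{G}, that
\begin{equation}\label{decay}
G''(c)+c|G'''(c)|\le Cc^{-\mu}\quad\text{for }c\ge1,\qquad\text{with some }\mu>2 .
\end{equation}
Some decay of $G''$ is forced by \eqref{G}, since $\int_0^\infty cG''(c)\,dc\le g(0)$.

For $d\ge2$, a closed curve $X=(x_1,x_2)$ in $\{x_2>-1\}$ generates the hypersurface $\{(x_1,(1+x_2)\omega):\omega\in S^{d-1}\}$. We call a classical solution \emph{symmetric} if it is generated by such profile curves and $c$ is independent of $\omega$. For $d=1$, every classical solution counts as symmetric and is its own profile curve.

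Let $s$ be the arclength, $X_{ss}=\kappa\nu$ and $m:=(1+x_2)^{d-1}$. Then
\[
\Delta_\Gamma=\frac1m\partial_s(m\,\partial_s),\qquad H=\kappa-\frac{(d-1)\nu_2}{1+x_2},\qquad\Delta_\Gamma x_2=H\nu_2+\frac{d-1}{1+x_2}.
\]
Local conservation of mass means that, on the universal cover of the curve, there is a \emph{mass coordinate} $y$ with
\[
y_s=mc,\qquad\partial^\square y=m\varphi(c)_s .
\]
It is unique up to an additive constant. Moreover, \eqref{entropy} with $\Psi=(K-c)_+$ and $K>0$ shows that $\int_\Gamma(K-c)_+$ is non-increasing. Hence
\begin{equation}\label{lower}
\lim_{t\to0}\int_{\Gamma(t)}(K-c)_+=0\quad\Longrightarrow\quad c\ge K .
\end{equation}

\subsection{Corners}

A corner retreats by a distance of order $\sqrt t$. A normal trajectory issuing from it therefore has $\int_0V^2\,dt=\infty$, which corresponds to infinite compression. We show that diffusion cannot compensate for this.

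\begin{theorem}\label{corner}
Assume \eqref{G}, \eqref{decay} and $g_\infty:=\lim_{c\to\infty}g(c)>0$. Let $L>0$ satisfy
\begin{equation}\label{angle}
\mu\ge2+16(k^2-1),\qquad k:=\frac\pi{2\arctan L}.
\end{equation}
Let $\Gamma_0$ be a closed curve in the wedge $\{x_2\ge L|x_1|\}$ that passes through the origin. Then for all sufficiently large $K$ there is no symmetric classical solution on any interval $(0,T)$ such that, as $t\to0$, the profile curves converge to $\Gamma_0$ in the Hausdorff distance and $\int_{\Gamma(t)}|c-K|\to0$.
\end{theorem}

No upper bound for the curvature or the concentration near $t=0$ is assumed.

\begin{proof}
Suppose that such a solution exists. Shrinking $T$, we may assume that the profile curves stay within distance $\frac12$ of $\Gamma_0$. The constants below are independent of $K$ and of the solution. By \eqref{lower} we have $c\ge K$. For large $K$, it follows that
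\[
D:=G''(c)\le g_\infty\le g(c)\le2g_\infty .
\]

\emph{Step 1: The corner retreats.} Put
\[
\vartheta_0:=\arctan L,\qquad e(\vartheta):=(\sin\vartheta,\cos\vartheta),\qquad a:=\sqrt{2g_\infty/(k^2-1)},
\]
and fix $C_0$ with $C_0\cos\vartheta_0>2(d-1)g(0)$. For $\varepsilon>0$ and $|\vartheta|\le\vartheta_0$, consider
\[
Z:=X\cdot e(\vartheta)+(\varepsilon+C_0t)\cos\vartheta-a\sqrt t\cos k\vartheta .
\]
This function is positive for small $t$. At a first zero we may choose the orientation $\nu=e(\vartheta)$. Then $\kappa=Z_{ss}\ge0$ and
\begin{equation}\label{touch}
0\ge\partial^\square Z>g_\infty\kappa-\frac{a\cos k\vartheta}{2\sqrt t}.
\end{equation}
This is impossible if $|\vartheta|=\vartheta_0$, where $\cos k\vartheta=0$. Otherwise the Hessian of $Z$ in $(s,\vartheta)$ is non-negative, with $Z_{s\vartheta}=\pm1$ and $Z_{\vartheta\vartheta}=a\sqrt t\,(k^2-1)\cos k\vartheta$. Hence
\[
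g_\infty\kappa\ge\frac{g_\infty}{a\sqrt t\,(k^2-1)}=\frac a{2\sqrt t},
\]
which again contradicts \eqref{touch}. So $Z>0$, and $\vartheta=0$, $\varepsilon\to0$ give $x_2\ge a\sqrt t-C_0t$. After shrinking $T$ once more,
\begin{equation}\label{R}
R:=x_2-\tfrac a2\sqrt t\ \ge\ \tfrac a4\sqrt t .
\end{equation}

\emph{Step 2: A barrier for $c$.} Fix $t_0\in(0,T)$. Let $p_0$ be a point of the curve at time $t_0$ closest to the origin, and let $\varepsilon>0$ now denote its distance from the origin. Normalize $y$ to vanish at a lift of $(p_0,t_0)$, and put
\[
n:=\frac cK,\qquad S:=\sqrt{\frac{y^2}{K^2}+\varepsilon^2},\qquad\beta:=\frac{a^2}{16g_\infty}=\frac1{8(k^2-1)},\qquad Q:=\log n-\beta\log\frac R{2S}.
\]
We claim that $Q>0$ for $t\ge t_0$. At time $t_0$, the arclength from $p_0$ is at most $|y|/K$, because $m\ge1$ by \eqref{R}. Thus $R\le\varepsilon+|y|/K<2S$, and $Q>0$. Moreover, $Q\to\infty$ as $|y|\to\infty$, uniformly in time. If the claim fails, there is therefore a first zero of $Q$. At this point
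\[
Q_s=0,\qquad\cL Q\le0,\qquad\frac1S=\frac{2n^{1/\beta}}R,\qquad\text{where }\cL:=\partial^\square-D\Delta_\Gamma .
\]
Using \eqref{R}, $|g-D|\le g$ and $\cL y=-2Dm_sc$, we compute
\begin{align*}
\cL\log n&=gH^2+\big(D+cG'''(c)\big)|(\log n)_s|^2,\\
\cL\log R&\le\frac{(g-D)H\nu_2}R-\frac a{4\sqrt t\,R}+\frac D{R^2}\le\frac{g|H|}R-\frac{a^2}{16R^2}+\frac D{R^2},\\
|\cL\log S|&\le CD\Big(\frac nS+\frac{n^2}{S^2}\Big).
\end{align*}
From $Q_s=0$ we get $|(\log n)_s|\le Cn^{1+1/\beta}/R$. Furthermore $n\ge1$, $R\le C$ and
\[
gH^2-\frac{\beta g|H|}R\ge-\frac{\beta^2g_\infty}{2R^2}.
\]
Condition \eqref{angle} says that $2+2/\beta\le\mu$. Altogether,
\[
0\ge R^2\cL Q\ge\frac{\beta^2g_\infty}2-C\big(G''(c)+c|G'''(c)|\big)n^{2+2/\beta}\ge\frac{\beta^2g_\infty}2-CK^{-\mu}.
\]
This is false for large $K$, which proves the claim.

\emph{Step 3: Conclusion.} Fix $t\in(0,T)$ and let $t_0<t$. The function $y(\cdot,t)$ maps the universal cover onto $\R$. At its zero, Step 2 and \eqref{R} give
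\[
\max c(t)\ge K\Big(\frac{a\sqrt t}{8\varepsilon}\Big)^\beta .
\]
As $t_0\to0$ we have $\varepsilon\to0$. This contradicts the continuity of $c(t)$.
\end{proof}

\subsection{Unbounded Concentrations}

In the mass coordinate, $1/c$ is a subsolution of an equation of porous medium type. The next result rests on the waiting time phenomenon for such equations, see \cite{Va}.

\begin{theorem}\label{unbounded}
Assume \eqref{G} and \eqref{decay}, and let $X_0$ be a smooth closed immersed curve in $\{x_2\ge0\}$. There is a concentration $c_0\ge1$, belonging to $L^q$ for all $q<\mu/2$, such that no symmetric classical solution on any interval $(0,T)$ satisfies $X(t)\to X_0$ in $C^1$ and $c(t)\to c_0$ in $L^1$.
\end{theorem}

\begin{proof}
Let $\beta:=2/(\mu-2)$ and $v_0(y):=|\sin(\pi y/\ell)|^\beta$, with $\ell$ chosen so that $\int_0^\ell v_0\,dy=\int_{X_0}m\,ds$. Fix a point $p_0$, define $y$ on $X_0$ by $v_0(y)\,dy=m\,ds$ and $y(p_0)=0$, and put $c_0:=1/v_0(y)$. Then $c_0$ is comparable to $\dist(\cdot,p_0)^{-2/\mu}$, which gives the stated integrability.

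Suppose that a solution exists. Its mass $\int cm\,ds$ equals $\ell$, and $c\ge1$ by \eqref{lower}. As a function of $(y,t)$, the reciprocal $v:=1/c$ is $\ell$-periodic and solves
\[
v_t=\big(m^2\Pi(v)_y\big)_y-gH^2v,\qquad\Pi(v):=-\varphi(1/v).
\]
For small times, $m$ and $(m^2)_y=2m_sv$ are bounded. The function $\Pi$ is increasing, and \eqref{decay} gives $\Pi'(v)+v|\Pi''(v)|\le Cv^{\mu-2}$ for $0<v\le3$.

Let $\bar v:=e^{\Lambda t}v_0(y)$ for $t\le1/\Lambda$. Then $\Pi(\bar v)$ is of class $C^2$ in $y$, and
\[
|\Pi(\bar v)_y|+|\Pi(\bar v)_{yy}|\le\frac{C\bar v^{\mu-1}}{\sin^2(\pi y/\ell)}\le C\bar v
\]
with $C$ independent of $\Lambda$. For large $\Lambda$ we thus have $\bar v_t\ge(m^2\Pi(\bar v)_y)_y$, whatever the additive constant in $y$. By Kato's inequality, $\int_0^\ell(v-\bar v)_+\,dy$ is non-increasing.

Normalize $y(p_0,t_0)=0$. At time $t_0$, this integral is at most $\int(1-c\,v_0(y))_+\,m\,ds$. As $t_0\to0$, the coordinate $y(\cdot,t_0)$ converges uniformly to the initial one and $c(t_0)\to c_0$ in $L^1$, so the bound tends to zero. At a fixed small time $t>0$, however, the integral is at least
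\[
\int_0^\ell\Big(\frac1{\max c(t)}-3v_0\Big)_+dy>0,
\]
independently of $t_0$. This is a contradiction.
\end{proof}

\begin{remark}[Sharpness]
The density $G(c)=1+\log(2\cosh c)$ satisfies \eqref{G}, has $g_\infty=1$, and satisfies \eqref{decay} for every $\mu$. For this density, Theorem \ref{corner} applies to every $L>0$ and Theorem \ref{unbounded} to every $q<\infty$.

Take a convex curve that coincides with the graph of $L|x_1|$ near the origin and is smooth elsewhere. It has slope $L$ in a frame with $N=(0,1)$ near the corner, where $\bar\theta$ is obtained by rounding the corner. For $d\ge2$ we rotate this frame. Uniqueness would then force a solution to be symmetric. Hence, in every dimension and for every $L>0$, the conclusion of Theorem \ref{lip} fails for large $K$.

For any density with $g_\infty>0$ and \eqref{decay}, such as $1+\sqrt{1+c^2}$, condition \eqref{angle} holds for all sufficiently sharp corners. We do not know whether densities with $g_\infty=0$ can admit all Lipschitz data, nor whether the symmetry assumption for $d\ge2$ can be removed.
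\end{remark}

\appendix
\section{Appendix: Linear Equations with Singular Coefficients}\label{app}

Let $(M,h)$ be a closed Riemannian manifold. Assume that every point has normal coordinates on $B_{10}$ in which $\|h_{ij}-\delta_{ij}\|_{C^2}\le1/(10d)$. Let $T\le1$, and let $a$ (symmetric) and $b$ be continuous on $M\times(0,T]$ with
\[
\Lambda^{-1}\le a\le\Lambda,\qquad|\nabla a|+|b|\le\Lambda/\sqrt t .
\]
No continuity at $t=0$ is required. Constants depend only on $d$ and $\Lambda$. We use a scale-invariant norm of the type employed in \cite{KL}:
\begin{equation}\label{star}
\|Y\|_*:=\sup_{p\in M,\ 0<t\le T}\sqrt t\,\Big(t^{-\frac{d+2}2}\int_{t/2}^t\int_{B_{\sqrt t}(p)}|Y|^{d+3}\Big)^{\frac1{d+3}}.
\end{equation}

\begin{lemma}[Non-Divergence Form]\label{nondiv}
Let $w\in C^{2,1}(M\times(0,T])\cap C(M\times[0,T])$ solve $w_t=a:\nabla^2w+b\cdot\nabla w+f$. Then
\[
\sup_t\|w(t)\|_{W^{1,\infty}}+\|\nabla^2w\|_*+\|w_t\|_*\le C\big(\|w(0)\|_{W^{1,\infty}}+\|\sqrt t\,f\|_\infty\big).
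\]
\end{lemma}

\begin{proof}
By homogeneity, assume that the bracket is at most $1$. Fix $t_0\le T$. Mollifying $w(0)$ at scale $\sqrt{t_0}$ gives a function $\tilde w$ with
\[
|\tilde w-w(0)|\le C\sqrt{t_0},\qquad|\nabla\tilde w|\le C,\qquad|\nabla^2\tilde w|\le C/\sqrt{t_0}.
\]
On $(0,t_0]$, the difference $w-\tilde w$ solves the same equation with a source bounded by $C/\sqrt t$. The maximum principle gives $|w-\tilde w|\le C\sqrt{t_0}$ there. Now apply (S3), rescaled, to $w-\tilde w$ on $B_{2\sqrt{t_0}}(p)\times(t_0/4,t_0]$.
\end{proof}

\begin{lemma}[Divergence Form]\label{div}
Let $z$, $\nabla z$ and $Y$ be continuous on $M\times(0,T]$. Suppose that $z_t=\Div(a\nabla z+bz+Y)$ weakly and that $z(t)\to z_0$ in $L^1$ as $t\to0$. Then
\[
\|z\|_\infty\le C\big(\|z_0\|_\infty+\|Y\|_*\big).
\]
\end{lemma}

\begin{proof}
By (S4), it suffices to bound the mean value of $|z(t_0)|$ over each ball $B_{\sqrt{t_0}}(p_0)$. The hypotheses are preserved under dilation by $t_0^{-1/2}\ge1$, so we may take $t_0=1$.

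Let $\zeta_1\in C_c^\infty(B_1(p_0))$ with $|\zeta_1|\le1$, and solve the backward problem
\[
\zeta_t+\Div(a\nabla\zeta)-b\cdot\nabla\zeta=0,\qquad\zeta(1)=\zeta_1,
\]
in $W^{2,1}_{d+3}(M\times(s,1))$ for all $s>0$. In non-divergence form, this equation has a drift bounded by $C/\sqrt t$. We have
\begin{equation}\label{dual}
\int_Mz(1)\zeta_1=\int_Mz(s)\zeta(s)-\int_s^1\!\!\int_MY\cdot\nabla\zeta .
\end{equation}

\emph{Step 1: Decay in space.} A uniformly locally finite partition of unity provides a smooth weight $\omega$, comparable to $e^{-m\dist(\cdot,p_0)}$, with $|\nabla\omega|+|\nabla^2\omega|\le C\omega$. For large $m=m(d)$, volume comparison gives $\int_M\omega\le C$. Comparison with a multiple of $\omega e^{C(1-\sqrt t)}$ yields $|\zeta|\le C\omega$.

\emph{Step 2: Decay of the oscillation near $t=0$.} For $p\in M$ and $R\le1$, let $P_R:=B_R(p)\times(0,R^2)$. We claim that
\[
\osc_{P_{\sigma R}}\zeta\le(1-\varepsilon)\osc_{P_R}\zeta
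\]
for some fixed $\sigma,\varepsilon\in(0,\frac12)$. After rescaling and an affine change of $\zeta$, we may assume that $R=1$, that $0\le\zeta\le1$ on $P_1$, and that $\zeta(p,\frac12)\ge\frac12$.

The drift is bounded for $t\ge\sigma^2/2$. The Harnack inequality, applied backwards in time, thus gives $\zeta(\cdot,\sigma^2)\ge2\varepsilon$ on $B_{1/2}(p)$ for some $\varepsilon=\varepsilon(\sigma)>0$. In normal coordinates at $p$, the function
\[
2\varepsilon\big(1-4|x|^2-C_1(\sigma-\sqrt t)\big)
\]
is a subsolution of the backward equation if $C_1=C_1(d,\Lambda)$ is large. It lies below $\zeta$ on the top and on the lateral boundary of $B_{1/2}\times(0,\sigma^2]$, and hence throughout. If $4\sigma^2+C_1\sigma\le\frac12$, we obtain $\zeta\ge\varepsilon$ on $P_\sigma$. This proves the claim.

\emph{Step 3: Conclusion.} Iteration gives $\osc_{P_R}\zeta\le CR^\alpha\omega(p)$ for some $\alpha>0$. By (S3),
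\[
|\nabla\zeta|\le Ct^{\frac{\alpha-1}2}\omega\quad\text{for }t\le\tfrac14,\qquad|\nabla\zeta|\le C(1-t)^{-\frac12}\omega\quad\text{for }t\ge\tfrac14 .
\]
Cover $M$ by balls of radius $\sqrt t$ with bounded overlap. This shows that
\[
\int_{t/2}^t\int_M|Y||\nabla\zeta|\le Ct^{\alpha/2}\|Y\|_*\qquad\text{for }t\le\tfrac14,
\]
which is summable over dyadic $t$. The interval $(\frac14,1)$ contributes at most $C\|Y\|_*$ by H\"older's inequality, since $(d+3)/(d+2)<2$. Finally,
\[
\limsup_{s\to0}\Big|\int_Mz(s)\zeta(s)\Big|\le C\int_M|z_0|\,\omega\le C\|z_0\|_\infty .
\]
Insert these bounds into \eqref{dual} and take the supremum over $\zeta_1$.
\end{proof}

\end{document}
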